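# Stochastic McKean–Vlasov limits with low-regularity coefficients via optimal assignment

Claude

*Autonomous unpublished manuscript*

**Abstract:** Crowell proved that, for McKean–Vlasov particle systems with common noise and a discontinuous drift, every cluster point of the laws of the empirical measure flows solves the formally limiting martingale problem. We give a short and self-contained proof of this theorem. The value of an optimal assignment of the particles to a grid is a convex function of their positions, and after Gaussian smoothing its Laplacian controls the $\mathbb L^{1+1/d}$-norm of their histogram. One application of Itô's formula to this function yields all the regularity that is needed. The common noise enters with a favorable sign and is discarded. The Hölder continuity of the diffusion coefficients, which the original proof requires, plays no role, and we obtain the theorem without it.

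## INTRODUCTION

We study the large-system behavior of the $\mathbb R^d$-valued particle system

$$
X^{i,n}_t=x_0+\int_0^t b_s(X^{i,n}_s,\mu^n_s)\,\mathrm ds+\int_0^t\sigma_s(X^{i,n}_s,\mu^n_s)\,\mathrm dB^{i,n}_s+\int_0^t\bar\sigma_s(X^{i,n}_s,\mu^n_s)\,\mathrm dZ^n_s,\qquad \mu^n_t=\frac1n\sum_{i=1}^n\delta_{X^{i,n}_t}. \tag{1}
$$

Here the $B^{i,n}$ are the *idiosyncratic noises* and $Z^n$ is the *common noise*. Letting $n\to\infty$ formally in the equation for $\mu^n$ gives a martingale problem $\mathrm{MP}(\delta_{x_0},\mathscr A,\mathscr Q)$ for a measure-valued process $\Lambda$. The main result of Crowell [1, Thm. 1.6] is that *every cluster point of the laws of $(\mu^n)_{n\in\mathbb N}$ solves this problem*. The drift may be merely measurable in space, and it is assumed continuous in the measure argument only at absolutely continuous measures.

Two regularity properties are needed: the random limit $\Lambda_t$ must have a density, and the particles must spend little time in small deterministic sets, uniformly in $n$. In [1], the first comes from the *emergence of regularity* theorem of the companion paper [2], and the second from a separate estimate. Both rest on Euler-type approximations and interpolation between Bessel potential spaces.

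We derive both properties from one deterministic inequality, Lemma 3.1, whose proof consists of swapping pairs in an assignment problem. Apart from it, we use only Itô's formula, the Burkholder–Davis–Gundy inequality, Kolmogorov's continuity criterion and textbook facts on weak convergence. No result of [1] or [2], no density or occupation estimate for diffusions, and no existence or regularity theorem for transport maps enters the proof.

### Organization

Section 1 states the result and outlines the argument. Section 2 records two standard facts about the empirical measure flow. Section 3 proves the regularity estimate, and Section 4 passes to the limit. Section 5 gives an example, and Section 6 discusses earlier work.

### Notation

- $c$ is a finite constant that may vary from line to line and never depends on $n$. We set $q:=1+1/d$, the exponent conjugate to $d+1$.
- $\mathcal S$ and $\mathcal S'$ are the Schwartz functions and the tempered distributions on $\mathbb R^d$. We write $\lambda[f]$ for $\int f\,\mathrm d\lambda$ and for the duality pairing.
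- $\mathbf M_1^+$ is the set of probability measures on $\mathbb R^d$ with the narrow topology. $\mathcal P_1$ is the Polish space of those with a finite first moment, under the Kantorovich–Rubinstein distance $\mathsf W_1$; see [13, Ch. 6].
- $\|f\|_\infty$ is the supremum of $|f|$, not the essential supremum, and $\|\cdot\|_{d+1}$ is the norm of $\mathbb L^{d+1}([0,T]\times\mathbb R^d)$.

## 1 SETUP AND MAIN RESULT

### 1.1 The particle systems

Fix $T<\infty$ and $x_0\in\mathbb R^d$. The coefficients $b,\sigma,\bar\sigma$ are defined on $[0,T]\times\mathbb R^d\times\mathbf M_1^+$ and take values in $\mathbb R^d$, $\mathbb R^{d\times d}$ and $\mathbb R^{d\times m}$, respectively. Let $\mathcal E$ be the product of the Lebesgue $\sigma$-algebra of $[0,T]\times\mathbb R^d$ and the Borel $\sigma$-algebra of $\mathbf M_1^+$.

**Assumption 1.1** | The coefficients are $\mathcal E$-measurable, and $|b|\le L$ and $\operatorname{tr}(\sigma\sigma^\top+\bar\sigma\bar\sigma^\top)\le L^2$ for some $L<\infty$. Moreover:

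(E) $\sigma\sigma^\top\succeq\kappa I_d$ for some $\kappa>0$.

(C) If $\lambda_k\to\lambda$ in $\mathcal P_1$ and $\lambda\ll\mathrm dx$, then for every $t\in[0,T]$, compact $K\subseteq\mathbb R^d$ and $g\in\{b,\sigma,\bar\sigma\}$,
$$\lim_{k\to\infty}\sup_{x\in K}|g_t(x,\lambda_k)-g_t(x,\lambda)|=0.$$

The hypotheses of [1, Thm. 1.6], namely Assumptions 1.2 and 1.5 there, imply Assumption 1.1. They include boundedness, measurability and (E). For $b$, they require (C) along all narrowly convergent sequences with an absolutely continuous limit. For $\sigma$ and $\bar\sigma$, they require Hölder continuity in $(x,\lambda)$ with respect to $|\cdot|$ and $\mathsf W_1$, which gives (C).

For each $n$, we fix an arbitrary weak solution of (1), driven by independent Brownian motions $B^{1,n},\dots,B^{n,n},Z^n$. Under the hypotheses of [1], it exists and is unique in law by the classical theory in [11]. We use neither uniqueness nor exchangeability.

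### 1.2 The measure flow and the martingale problem

Let $\Omega:=\mathbf C([0,T];\mathcal S')$, with the topology of convergence uniformly in time and on bounded subsets of $\mathcal S$. Let $\Lambda$ be the coordinate process, $\mathcal F$ the $\sigma$-algebra generated by the variables $\Lambda_t[\phi]$, and $\mathbb F$ the right-continuous filtration generated by $\Lambda$. Write $\mathbf P^n$ for the law of $\mu^n$ on $(\Omega,\mathcal F)$.

For $\lambda\in\mathbf M_1^+$ and $\phi,\psi\in\mathcal S$, define

$$
\mathscr L_t(\lambda)\phi:=b_t(\cdot,\lambda)\cdot\nabla\phi+\tfrac12(\sigma_t\sigma_t^\top+\bar\sigma_t\bar\sigma_t^\top)(\cdot,\lambda):\nabla^2\phi,\qquad \mathscr R_t(\lambda)\phi:=\bar\sigma_t^\top(\cdot,\lambda)\nabla\phi,
$$

$$
\mathscr A_t(\lambda)[\phi]:=\lambda[\mathscr L_t(\lambda)\phi],\qquad \mathscr Q_t(\lambda)[\phi,\psi]:=\lambda[\mathscr R_t(\lambda)\phi]\cdot\lambda[\mathscr R_t(\lambda)\psi].
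$$

Outside $\mathbf M_1^+$, set $\mathscr A_t:=\infty$ and $\mathscr Q_t:=0$.

**Definition 1.2** | A probability measure on $(\Omega,\mathcal F)$ *solves* $\mathrm{MP}(\delta_{x_0},\mathscr A,\mathscr Q)$ if under it $\Lambda_0=\delta_{x_0}$ a.s., $\int_0^T|\mathscr A_t(\Lambda_t)[\phi]|\,\mathrm dt<\infty$ a.s. for all $\phi\in\mathcal S$, and

$$
\Lambda_t=\delta_{x_0}+\int_0^t\mathscr A_s(\Lambda_s)\,\mathrm ds+M_t,\qquad t\in[0,T], \tag{1.1}
$$

where $M$ is an $\mathcal S'$-valued process such that, for all $\phi,\psi\in\mathcal S$, $M[\phi]$ is a continuous local $\mathbb F$-martingale and

$$
\langle M[\phi],M[\psi]\rangle_t=\int_0^t\mathscr Q_s(\Lambda_s)[\phi,\psi]\,\mathrm ds. \tag{1.2}
$$

As in [1], we write $M\in\mathscr M_2^c(\mathcal S')$ if each $M[\phi]$ is a square-integrable continuous martingale. Then (1.2) says that the tensor quadratic variation is $\langle\!\langle M\rangle\!\rangle=\int\mathscr Q_s(\Lambda_s)\,\mathrm ds$.

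### 1.3 Main result

For $\lambda\in\mathbf M_1^+$, set $H(\lambda):=\int(\mathrm d\lambda/\mathrm dx)^q\,\mathrm dx$ if $\lambda\ll\mathrm dx$, and $H(\lambda):=\infty$ otherwise.

**Theorem 1.3** | *Under Assumption 1.1, the sequence $(\mathbf P^n)_{n\in\mathbb N}$ has narrow cluster points, and every cluster point $\mathbf P^\infty$ solves $\mathrm{MP}(\delta_{x_0},\mathscr A,\mathscr Q)$. In the semimartingale decomposition (1.1), $M$ belongs to $\mathscr M_2^c(\mathcal S')$ and has tensor quadratic variation $\int\mathscr Q_s(\Lambda_s)\,\mathrm ds$. The laws of $\mu^{n_k}$ converge to the law of $\Lambda$ under $\mathbf P^\infty$ along every subsequence with $\mathbf P^{n_k}\to\mathbf P^\infty$, and such a subsequence exists. Finally,*

$$
\mathbf E^{\mathbf P^\infty}\Big[\int_0^TH(\Lambda_t)\,\mathrm dt\Big]\le c_*\qquad\text{with }c_*=c_*(d,L,\kappa,T)<\infty. \tag{1.3}
$$

This contains [1, Thm. 1.6]. The convergence statement is called *empirical propagation of chaos* there.

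### 1.4 Strategy of proof

The only difficulty is to pass to the limit in expressions $\mu^n_t[f_t(\cdot,\mu^n_t)]$, where $f$ is measurable in space and is continuous in the measure only at absolutely continuous points.

**Regularity.** Let $U$ be a convex function of the $n$ positions with $|\nabla_iU|\le c/n$. Itô's formula bounds $\mathbf E\int_0^T\Delta U(X^n_t)\,\mathrm dt$ uniformly in $n$, because ellipticity bounds the second-order term from below by $\frac\kappa2\Delta U$. It therefore suffices to find such a $U$ whose Laplacian is large wherever the particles are crowded. The value of an optimal assignment to a grid has this property. Nearby particles are assigned to distinct grid points, so in a crowded cell many of their targets are far apart, and exchanging such targets produces a sharp kink.

**Passage to the limit.** The resulting estimate shows that $\Lambda_t\ll\mathrm dx$. Applied to independent copies of one particle, it also bounds occupation times, and this gives convergence against every fixed measurable integrand. Freezing the measure argument along a countable dense set then handles $f_t(\cdot,\mu^n_t)$.

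## 2 THE EMPIRICAL MEASURE FLOW

Let $\Omega_1:=\mathbf C([0,T];\mathcal P_1)$, a Polish space. Bounded subsets of $\mathcal S$ are uniformly Lipschitz, so $\Omega_1$ embeds continuously into $\Omega$.

**Lemma 2.1** | *The laws of $\mu^n$ on $\Omega_1$ are tight. The cluster points of $(\mathbf P^n)_{n\in\mathbb N}$ are exactly the images in $\Omega$ of their subsequential limits.*

***Proof*** The Burkholder–Davis–Gundy inequality gives $\mathbf E|X^{i,n}_t-X^{i,n}_s|^8\le c|t-s|^4$. By Kolmogorov's criterion [9, Thm. I.2.1], the $\frac14$-Hölder seminorm $\Theta_i$ of $X^{i,n}$ satisfies $\mathbf E[\Theta_i^2]\le c$. With $\Theta^2:=\frac1n\sum_i\Theta_i^2$, we have $\mathbf E[\Theta^2]\le c$ and

$$
\mathsf W_1(\mu^n_t,\mu^n_s)\le\Theta|t-s|^{1/4},\qquad \mu^n_t[|\cdot-x_0|^2]\le\Theta^2\sqrt T .
$$

Sets with bounded second moments are relatively compact in $\mathcal P_1$. Tightness thus follows from the Arzelà–Ascoli theorem and Markov's inequality.

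Images of subsequential limits are cluster points, since the embedding is continuous. Conversely, let a subnet of $(\mathbf P^n)$ converge to $\mathbf P^\infty$. By Prokhorov's theorem, the laws on $\Omega_1$ converge along a further subnet. Their limit is also a subsequential limit, because narrow convergence on $\Omega_1$ is metrizable. Its image agrees with $\mathbf P^\infty$ on bounded continuous functions of finitely many $\Lambda_t[\phi]$, and hence on $\mathcal F$. □

For $\phi,\psi\in\mathcal S$ and a path $\lambda\in\Omega_1$, put

$$
M^\phi_t(\lambda):=\lambda_t[\phi]-\phi(x_0)-\int_0^t\mathscr A_s(\lambda_s)[\phi]\,\mathrm ds,\qquad
V^{\phi,\psi}_t(\lambda):=M^\phi_t(\lambda)M^\psi_t(\lambda)-\int_0^t\mathscr Q_s(\lambda_s)[\phi,\psi]\,\mathrm ds .
$$

These functionals are uniformly bounded and continuous in $t$.

**Lemma 2.2** | *Let $Y$ be $M^\phi$ or $V^{\phi,\psi}$, let $s\le t$, and let $G(\lambda)$ be a bounded continuous function of finitely many $\lambda_u[\chi]$ with $u\le s$ and $\chi\in\mathcal S$. Then*

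$$
\big|\mathbf E\big[(Y_t-Y_s)(\mu^n)\,G(\mu^n)\big]\big|\le c/n. \tag{2.1}
$$

***Proof*** By Itô's formula,

$$
M^\phi_t(\mu^n)=\frac1n\sum_{i=1}^n\int_0^t\big(\sigma_u^\top(\cdot,\mu^n_u)\nabla\phi\big)(X^{i,n}_u)\cdot\mathrm dB^{i,n}_u+\int_0^t\mu^n_u[\mathscr R_u(\mu^n_u)\phi]\cdot\mathrm dZ^n_u .
$$

This is a bounded martingale. As the Brownian motions are independent, its covariation with $M^\psi(\mu^n)$ differs from $\int\mathscr Q_u(\mu^n_u)[\phi,\psi]\,\mathrm du$ by at most $c/n$. □

## 3 THE REGULARITY ESTIMATE

### 3.1 A convex function that detects crowding

Fix $n$ and set $r:=n^{-1/d}$. Partition $\mathbb R^d$ into half-open cubes $Q$ of side $r$, and hence of volume $1/n$. For $x=(x_1,\dots,x_n)\in(\mathbb R^d)^n$, let $k_Q$ be the number of indices $i$ with $x_i\in Q$. The *histogram* $\hat\mu_x$ is the probability measure with density $k_Q$ on $Q$. It satisfies

$$
H(\hat\mu_x)=\frac1n\sum_Qk_Q^{\,q},\qquad \mathsf W_1\Big(\hat\mu_x,\frac1n\sum_{i=1}^n\delta_{x_i}\Big)\le\sqrt d\,n^{-1/d}. \tag{3.1}
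$$

**Lemma 3.1** | *For each $n$, there is a smooth convex function $U:(\mathbb R^d)^n\to\mathbb R$ such that*

$$
|\nabla_iU|\le\frac{\sqrt d}n\quad\text{for all }i,\qquad H(\hat\mu_x)\le1+c_d\,\Delta U(x)\quad\text{for all }x.
$$

*Here $\nabla_i$ is the gradient in $x_i$, $\Delta$ is the Laplacian on $\mathbb R^{nd}$, and $c_d$ depends only on $d$.*

***Proof*** The grid $r\mathbb Z^d\cap[0,1]^d$ has at least $n$ points. Choose distinct points $y_1,\dots,y_n$ in it, let $\xi$ be a standard Gaussian vector in $(\mathbb R^d)^n$, and define

$$
F(x):=\max_\pi\frac1n\sum_{i=1}^nx_i\cdot y_{\pi(i)},\qquad U(x):=\mathbf E[F(x+r\xi)],
$$

where $\pi$ runs over the permutations of $\{1,\dots,n\}$. As a maximum of linear functions, $F$ is convex, and $|\nabla_iF|\le\sqrt d/n$ a.e. So $U$ is smooth and convex and obeys the same gradient bound. Gaussian integration by parts and the convexity of $F$ give

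$$
r^2\Delta U(x)=\mathbf E[r\xi\cdot\nabla F(x+r\xi)]\ge\mathbf E[F(x+r\xi)-F(x)]=U(x)-F(x). \tag{3.2}
$$

To bound the right-hand side from below, fix $x$ and relabel the $y_i$ so that the identity attains the maximum in $F(x)$.

***Step 1: Swapping pairs.*** Let $\mathcal I$ be a deterministic family of disjoint pairs $\{i,j\}$, each with $x_i$ and $x_j$ in the same cube. Put $z:=x+r\xi$. Exchanging $y_i$ and $y_j$ in those pairs for which this increases the sum shows that

$$
nF(z)\ge\sum_{i=1}^nz_i\cdot y_i+\sum_{\{i,j\}\in\mathcal I}\big((z_i-z_j)\cdot(y_j-y_i)\big)^+ .
$$

The first sum has expectation $nF(x)$. The variable $(z_i-z_j)\cdot(y_j-y_i)$ is Gaussian, with mean at least $-\sqrt d\,r|y_i-y_j|$ and standard deviation $\sqrt2\,r|y_i-y_j|$. Set $\theta:=\mathbf E[(\sqrt2\zeta-\sqrt d)^+]>0$, where $\zeta$ is standard normal. Taking expectations and using (3.2), we get

$$
\Delta U(x)\ge\frac\theta{nr}\sum_{\{i,j\}\in\mathcal I}|y_i-y_j|. \tag{3.3}
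$$

***Step 2: Choosing the pairs.*** Among any $\ell\ge2$ distinct points of $r\mathbb Z^d$, two are at distance at least $r\ell^{1/d}/2$. Indeed, if their diameter in the maximum norm is $Dr$, then $D\ge1$ and $\ell\le(D+1)^d\le(2D)^d$.

Consider a cube with $k=k_Q\ge2$. From its $k$ indices, remove $\lceil k/4\rceil$ pairs one after another, each time taking a pair that maximizes $|y_i-y_j|$. Before each removal, more than $k/2$ indices remain, and hence at least two. Every removed pair therefore has

$$|y_i-y_j|\ge\tfrac12r(k/2)^{1/d}\ge\tfrac14rk^{1/d},$$

and these distances add up to at least $rk^q/16$. Doing this in every such cube and applying (3.3) gives

$$
\Delta U(x)\ge\frac\theta{16n}\sum_{Q:\,k_Q\ge2}k_Q^{\,q}.
$$

The cubes with $k_Q=1$ contribute at most $1$ to $H(\hat\mu_x)$ in (3.1). The lemma follows with $c_d:=16/\theta$. □

### 3.2 Consequences for particle systems

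Call a continuous semimartingale $X=(X^1,\dots,X^n)$ in $(\mathbb R^d)^n$ an *admissible $n$-system* if $X_0$ is deterministic and $\mathrm dX_t=\beta_t\,\mathrm dt+\mathrm dS_t$, where $S$ is a continuous local martingale with $\mathrm d\langle S\rangle_t=\alpha_t\,\mathrm dt$ and

$$
|\beta^i_t|\le L,\qquad\operatorname{tr}\alpha^{ii}_t\le L^2,\qquad\alpha_t\succeq\kappa I_{nd}.
$$

Here $\alpha^{ii}$ is the $i$-th diagonal $d\times d$ block of $\alpha$. The system (1) is admissible, because for $v=(v_1,\dots,v_n)$, condition (E) gives

$$
v^\top\alpha_tv=\sum_i\big|\sigma_t^\top(X^{i,n}_t,\mu^n_t)v_i\big|^2+\Big|\sum_i\bar\sigma_t^\top(X^{i,n}_t,\mu^n_t)v_i\Big|^2\ge\kappa|v|^2 .
$$

**Proposition 3.2** | *There is $c_*=c_*(d,L,\kappa,T)<\infty$ such that every admissible $n$-system, for every $n$, satisfies*

$$
\mathbf E\Big[\int_0^TH(\hat\mu_{X_t})\,\mathrm dt\Big]\le c_*.
$$

***Proof*** Take $U$ from Lemma 3.1. Since $\nabla^2U\succeq0$, we have $\alpha_t:\nabla^2U\ge\kappa\Delta U$. Apply Itô's formula to $U(X_t)$. The stochastic integral has bounded quadratic variation and thus mean zero, and $\mathbf E|X^i_T-X^i_0|\le LT+L\sqrt T$. The gradient bound then yields

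$$
\frac\kappa2\,\mathbf E\Big[\int_0^T\Delta U(X_t)\,\mathrm dt\Big]\le\mathbf E\Big[U(X_T)-U(X_0)-\int_0^T\nabla U(X_t)\cdot\beta_t\,\mathrm dt\Big]\le\sqrt d\,L(2T+\sqrt T).
$$

Now use $H(\hat\mu_x)\le1+c_d\Delta U(x)$. □

**Corollary 3.3** | *Suppose that a subsequence of $(\mu^n)_{n\in\mathbb N}$ converges in law in $\Omega_1$ to $\mu^\infty$. Then:*

1) *$\mathbf E[\int_0^TH(\mu^\infty_t)\,\mathrm dt]\le c_*$. In particular, $\mu^\infty_t\ll\mathrm dx$ for almost every $(t,\omega)$.*

2) *For all $n\in\mathbb N\cup\{\infty\}$ and all Borel functions $g$ on $[0,T]\times\mathbb R^d$,*
$$
\mathbf E\Big[\int_0^T\mu^n_t[|g_t|]\,\mathrm dt\Big]\le c_*^{1/q}\|g\|_{d+1}. \tag{3.4}
$$

***Proof*** By duality, $H(\lambda)^{1/q}$ is the supremum of $\lambda[h]$ over $h\in\mathbf C_c(\mathbb R^d)$ with $\int|h|^{d+1}\mathrm dx\le1$. So $H$ is lower semicontinuous on $\mathbf M_1^+$.

Consider any sequence of admissible systems with sizes tending to infinity. Suppose that, for each $t$, their empirical measures converge in law in $\mathbf M_1^+$ to $\nu_t$, where $\nu$ is a continuous process. By (3.1), the histograms converge in law to $\nu_t$ as well. The portmanteau theorem, Fatou's lemma and Proposition 3.2 give

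$$
\int_0^T\mathbf E[H(\nu_t)]\,\mathrm dt\le c_*. \tag{3.5}
$$

This proves 1), and Hölder's inequality gives (3.4) for $n=\infty$.

Now fix $n<\infty$ and $i\le n$. Then $k$ independent copies of the single particle $X^{i,n}$ form an admissible $k$-system. By the law of large numbers, their empirical measures at time $t$ converge a.s. to $\nu_t:=\mathrm{Law}(X^{i,n}_t)$ as $k\to\infty$. So (3.5) holds for this deterministic flow, and Hölder's inequality gives $\int_0^T\mathbf E|g_t(X^{i,n}_t)|\,\mathrm dt\le c_*^{1/q}\|g\|_{d+1}$. Averaging over $i$ yields (3.4). □

**Remark 3.4** | From now on we may take the coefficients to be Borel. Indeed, by a monotone class argument, they agree with Borel functions outside $N\times\mathbf M_1^+$ for some Borel null set $N\subseteq[0,T]\times\mathbb R^d$. Multiplying them by $\mathbf 1_{N^c}(t,x)$ makes them Borel and preserves boundedness and (C). By (3.4) with $g=\mathbf 1_N$, it changes $M^\phi(\mu^n)$ and $V^{\phi,\psi}(\mu^n)$ only on a null set, for every $n\le\infty$. Condition (E) is not used again.

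## 4 THE LIMITING MARTINGALE PROBLEM

Fix a cluster point $\mathbf P^\infty$. By Lemma 2.1 and Skorohod's representation theorem, there are a subsequence $(n_k)$ and $\Omega_1$-valued random variables $\tilde\Lambda^k,\tilde\Lambda$ on one probability space $(\tilde\Omega,\tilde{\mathcal F},\tilde{\mathbf P})$ such that $\tilde\Lambda^k$ has the law of $\mu^{n_k}$, $\tilde\Lambda$ has law $\mathbf P^\infty$ on $\Omega$, and

$$
\tilde\Lambda^k\to\tilde\Lambda\quad\text{in }\Omega_1,\ \tilde{\mathbf P}\text{-a.s.} \tag{4.1}
$$

Corollary 3.3 concerns only laws, so it applies to these processes.

### 4.1 Convergence of the characteristics

**Proposition 4.1** | *Let $f:[0,T]\times\mathbb R^d\times\mathcal P_1\to\mathbb R$ be bounded and Borel, and write $f_t(\lambda):=f(t,\cdot,\lambda)$. Assume that*

(a) *$\|f(\cdot,\cdot,\lambda)\|_{d+1}<\infty$ for each $\lambda\in\mathcal P_1$;*

(b) *$\|f_t(\lambda_k)-f_t(\lambda)\|_\infty\to0$ for each $t$, whenever $\lambda_k\to\lambda$ in $\mathcal P_1$ and $\lambda\ll\mathrm dx$.*

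*Then $\tilde\Lambda^k_t[f_t(\tilde\Lambda^k_t)]\to\tilde\Lambda_t[f_t(\tilde\Lambda_t)]$ in $\mathbb L^1(\mathrm dt\otimes\mathrm d\tilde{\mathbf P})$.*

***Proof*** ***Step 1: A frozen measure argument.*** Fix $\lambda\in\mathcal P_1$ and let $g_t:=f_t(\lambda)$. For $h\in\mathbf C_c([0,T]\times\mathbb R^d)$, the bound (3.4) gives

$$
\tilde{\mathbf E}\int_0^T\big|(\tilde\Lambda^k_t-\tilde\Lambda_t)[g_t]\big|\,\mathrm dt\le2c_*^{1/q}\|g-h\|_{d+1}+\tilde{\mathbf E}\int_0^T\big|(\tilde\Lambda^k_t-\tilde\Lambda_t)[h_t]\big|\,\mathrm dt .
$$

The last term vanishes as $k\to\infty$, by (4.1) and dominated convergence. The first is arbitrarily small for a suitable $h$, by (a). Hence $(\tilde\Lambda^k_t-\tilde\Lambda_t)[f_t(\lambda)]\to0$ in $\mathbb L^1(\mathrm dt\otimes\mathrm d\tilde{\mathbf P})$.

***Step 2: The general case.*** Let $(\lambda_j)_{j\in\mathbb N}$ be dense in $\mathcal P_1$. By Step 1 and a diagonal argument, every subsequence has a further subsequence along which, for almost every $(t,\omega)$,

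$$
(\tilde\Lambda^k_t-\tilde\Lambda_t)[f_t(\lambda_j)]\to0\qquad\text{for all }j .
$$

Fix such a pair $(t,\omega)$ for which also (4.1) holds and $\tilde\Lambda_t\ll\mathrm dx$. By Corollary 3.3, this excludes only a null set. Since $\tilde\Lambda^k_t$ and $\tilde\Lambda_t$ are probability measures, we have for every $j$ that

$$
\big|\tilde\Lambda^k_t[f_t(\tilde\Lambda^k_t)]-\tilde\Lambda_t[f_t(\tilde\Lambda_t)]\big|\le\|f_t(\tilde\Lambda^k_t)-f_t(\tilde\Lambda_t)\|_\infty+\big|(\tilde\Lambda^k_t-\tilde\Lambda_t)[f_t(\lambda_j)]\big|+2\|f_t(\lambda_j)-f_t(\tilde\Lambda_t)\|_\infty .
$$

Along the subsequence, the first term on the right tends to $0$ by (b), and so does the second. The third does not depend on $k$, and its infimum over $j$ is $0$, again by (b). The left-hand side therefore tends to $0$ almost everywhere along the subsequence, and in $\mathbb L^1$ because $f$ is bounded. As the initial subsequence was arbitrary, the claim follows. □

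### 4.2 Proof of Theorem 1.3

Lemma 2.1 gives the existence of cluster points and of subsequences converging to them. The convergence of the laws of $\mu^{n_k}$ along any such subsequence is just the definition of $\mathbf P^{n_k}$. Corollary 3.3 gives (1.3), and (4.1) gives $\tilde\Lambda_0=\delta_{x_0}$ a.s.

***Step 1: The martingale property.*** Let $\phi\in\mathcal S$, and let $f_t(\lambda)$ be $\mathscr L_t(\lambda)\phi$ or a component of $\mathscr R_t(\lambda)\phi$. Then $|f|\le c(|\nabla\phi|+|\nabla^2\phi|)$, which gives (a). This bound vanishes at infinity, so the locally uniform convergence in (C) gives (b). Proposition 4.1 and boundedness now show that, in $\mathbb L^1(\mathrm dt\otimes\mathrm d\tilde{\mathbf P})$,

$$
\mathscr A_t(\tilde\Lambda^k_t)[\phi]\to\mathscr A_t(\tilde\Lambda_t)[\phi],\qquad\mathscr Q_t(\tilde\Lambda^k_t)[\phi,\psi]\to\mathscr Q_t(\tilde\Lambda_t)[\phi,\psi].
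$$

Take $Y$ and $G$ as in Lemma 2.2. Together with (4.1), the last display shows that $Y_t(\tilde\Lambda^k)\to Y_t(\tilde\Lambda)$ for each $t$ and $G(\tilde\Lambda^k)\to G(\tilde\Lambda)$, boundedly and in probability. Passing to the limit in (2.1) gives

$$
\mathbf E^{\mathbf P^\infty}\big[(Y_t-Y_s)(\Lambda)\,G(\Lambda)\big]=0 .
$$

By the monotone class theorem, $M^\phi(\Lambda)$ and $V^{\phi,\psi}(\Lambda)$ are $\mathbf P^\infty$-martingales for the natural filtration of $\Lambda$. Being bounded and continuous, they are also martingales for its right-continuous version $\mathbb F$.

***Step 2: The decomposition in $\mathcal S'$.*** For $\lambda\in\mathbf M_1^+$, we have

$$|\mathscr A_t(\lambda)[\phi]|+|\lambda[\mathscr R_t(\lambda)\phi]|\le c(\|\nabla\phi\|_\infty+\|\nabla^2\phi\|_\infty).$$

So $\int_0^t\mathscr A_s(\Lambda_s)\,\mathrm ds$ is, path by path, a tempered distribution that depends continuously on $t$, and it has finite variation when tested against any $\phi\in\mathcal S$. Thus (1.1) defines a continuous $\mathcal S'$-valued process $M$ with $M[\phi]=M^\phi(\Lambda)$. By Step 1, $M\in\mathscr M_2^c(\mathcal S')$, and the martingale property of $V^{\phi,\psi}(\Lambda)$ is exactly (1.2).

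The integrals of $\mathscr A$ and $\mathscr Q$ also exist in the Bochner sense used in [1]. By the bound above, their integrands are bounded and weakly measurable in the separable Sobolev space $\mathsf H^{-p}$ with $p>2+d/2$ and in its Hilbert tensor square, respectively. □

## 5 AN EXAMPLE

Let $w:\mathbb R^d\to\mathbb R^\ell$ be bounded, Borel and continuous Lebesgue-almost everywhere. Suppose that $x_j\to x$ and that $\lambda_j\to\lambda$ narrowly with $\lambda\ll\mathrm dx$. The image of $\lambda_j$ under $y\mapsto x_j-y$ converges to the image of $\lambda$ under $y\mapsto x-y$, and the latter does not charge the discontinuities of $w$. Hence $(w*\lambda_j)(x_j)\to(w*\lambda)(x)$. It follows that $w*\lambda_j\to w*\lambda$ uniformly on compact sets.

Condition (C) therefore holds for every coefficient of the form

$$
g_t(x,\lambda)=\Gamma_t\big(x,(w*\lambda)(x)\big),
$$

where $\Gamma$ is bounded, Borel and continuous in its last argument, uniformly in $x$. This covers the Hegselmann–Krause drift, given by $w(x)=-x\mathbf 1_{\{|x|\le R\}}$, for which [1, Sec. 5] anticipates the required continuity.

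Theorem 1.3 allows $\sigma$ and $\bar\sigma$ to be of this form too, provided (E) holds. They may then be discontinuous in space, or depend on the rank of a particle when $d=1$ and $w=\mathbf 1_{[0,\infty)}$. Weak solutions of (1) still exist in this case; see [8, Sec. 2.6].

## 6 DISCUSSION AND CONCLUDING REMARKS

For jointly continuous coefficients, the identification of cluster points is classical; see Vaillancourt [12]. Sections 2 and 4.2 follow that standard scheme. The theorem for discontinuous drifts is due to Crowell [1], as is the plan of first proving that limits are absolutely continuous and then using this to compensate for the drift. Further existence results along these lines are in [3].

The proof in [1] uses the regularity theorem of [2], which adapts the method of Fournier and Printems [5] to random limits. It also needs a second estimate for one-particle marginals, a mollification of the drift with four error terms, and a finite covering of a compact set of measure flows. Here, Section 3 replaces both regularity estimates, and Proposition 4.1 replaces the mollification and the covering. The idea of freezing the measure argument at deterministic values is taken from [1, Lem. 4.6]. We do not recover the fractional Sobolev bounds at each fixed time that are proved in [2], and the theorem does not need them.

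For finite $n$, the bound (3.4) is a case of Krylov's estimate [8, Ch. 2], and its use in Step 1 of Proposition 4.1 is the usual one. Hammersley, Šiška and Szpruch [6] use estimates of this kind for common-noise equations whose coefficients depend linearly on the measure. Hao and Zhang [7] recently obtained Krylov-type estimates for kinetic Itô processes by Gaussian regularization. Such estimates concern the law of a process, and here they control only the mean of $\Lambda_t$. That is not enough, since a singular random measure can have a smooth mean. Proposition 3.2 controls the random measure itself.

The function $F$ is the discrete maximal correlation functional; see for instance [4]. Obtaining integrability from convex functions and the Monge–Ampère operator goes back to Alexandrov and Krylov. The closest antecedent of Lemma 3.1 known to us is Serre's compensated integrability [10], which tests a positive tensor against a Brenier potential. The analogous smooth computation explains our exponent. If a convex $\varphi$ has a gradient that pushes a density $\rho$ to the uniform measure on the unit cube, then $\det\nabla^2\varphi=\rho$, and so $\int\rho\,\Delta\varphi\ge d\int\rho^{1+1/d}$. Lemma 3.1 is an elementary counterpart of this inequality for $n$ particles. To our knowledge, the lemma and its use to discard the common noise are new.
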